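# Pointwise and Local Isomorphisms of Deformation Families of Compact Complex Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Meersseman's article [Me1] asserts that pointwise isomorphic holomorphic families over a reduced base are locally isomorphic whenever the automorphism groups of the fibers have constant dimension. As Kirschner showed, this is false, so it cannot be proved at full strength. We give two elementary counterexamples, and then short proofs of two corrected statements. The first is a necessary and sufficient condition for the conclusion to hold at a given point. The second says that the conclusion holds for every family, with no hypothesis on the fibers, at a very general point of the base. This answers a question of Kirschner and proves a conjecture stated by M.-L. Li.

## Introduction

Let $\mathcal X\to U$ and $\mathcal X'\to U$ be holomorphic families of compact complex manifolds over a reduced analytic set. They are *pointwise isomorphic* if $X_t$ and $X'_t$ are biholomorphic for every $t\in U$. They are *locally isomorphic at* $t_0$ if, over some neighborhood of $t_0$, there is a biholomorphism between them covering the identity. If this biholomorphism is only required to cover a local automorphism of $(U,t_0)$, they are *locally equivalent at* $t_0$.

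Following [Me1], we say that $\mathcal X$ has the *local isomorphism property at* $t_0$ if every family defined near $t_0$, and pointwise isomorphic to $\mathcal X$ there, is locally isomorphic to $\mathcal X$ at $t_0$.

**Question.** *At which points does a given family have the local isomorphism property?*

Trivial families over a smooth base have it everywhere, by the theorem of Fischer and Grauert [F-G]. Some families of Hopf surfaces do not [K-S], and in these examples the function
$$h^0(t)=\dim H^0(X_t,\Theta_t)$$
jumps. Wehler [We] established the property for tori and for negatively curved manifolds over a smooth base, and asked whether constancy of $h^0$ suffices. Theorem 3 of [Me1] claims that it does.

**Statement (M).** *A holomorphic family with reduced base and constant $h^0$ has the local isomorphism property at every point.*

Kirschner [Ki] disproved (M) with a 20-dimensional family of K3 surfaces, using the global Torelli theorem. The error is acknowledged in [Me2]. We therefore do not prove (M). We first refute it by elementary means, in two independent ways.

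**Theorem 1.** *(i) There are two pointwise isomorphic families of elliptic curves over a nodal curve which are not locally isomorphic at the node.*

*(ii) There are two pointwise isomorphic families of projective surfaces over the disk, with $h^0\equiv0$, which are not even locally equivalent at $0$.*

What is missing in (M) is continuity of the isomorphisms at the single point under consideration.

**Theorem 2.** *Let $\mathcal X$ and $\mathcal X'$ be pointwise isomorphic families over a reduced base $U$, with $h^0$ constant, and let $0\in U$. The following are equivalent.*

*(i) The families are locally isomorphic at $0$.*

*(ii) Biholomorphisms $\phi_t:X_t\to X'_t$ can be chosen so that $\phi_t\to\phi_0$ uniformly as $t\to0$.*

*If the germ $(U,0)$ is irreducible, they are also equivalent to:*

*(iii) Every sequence tending to $0$ in $U$ has a subsequence $(t_n)$ along which some biholomorphisms $X_{t_n}\to X'_{t_n}$ converge uniformly to a biholomorphism $X_0\to X'_0$.*

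One can also keep the conclusion of (M), with no added hypothesis, by discarding a few points. Call a subset of $U$ *thin* if it lies in a countable union of nowhere dense, locally closed analytic subsets. The complement of a thin set is dense, and a thin subset of a curve is countable.

**Theorem 3.** *Let $\mathcal X$ be any holomorphic family over a reduced base $U$.*

*(i) A family pointwise isomorphic to $\mathcal X$ is locally isomorphic to it outside a closed thin set, hence at all points of a dense open set.*

*(ii) There is a thin set, depending only on $\mathcal X$, outside which $\mathcal X$ has the local isomorphism property.*

Part (i) contains Conjecture 1.2 of [Li], which is proved there for projective non-uniruled fibers over a Riemann surface. Part (ii) answers the question that closes [Ki].

The proofs use no result of [Me1], and they do not use the Fischer–Grauert theorem. They rest on the three classical results recalled in Section I. The Kuranishi space is needed only for Theorem 3 (ii).

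## I. Notations and background

A *family* is a proper holomorphic map $\mathcal X\to U$ with connected fibers which, locally on $\mathcal X$, is a projection $\mathbb D^n\times U'\to U'$. Here $\mathbb D$ is the unit disk. The base $U$ is a reduced analytic subset of an open set of some $\mathbb C^N$. Submanifolds are complex and locally closed, and "countable" includes "finite".

Given $t_n\to t$, maps $\phi_n:X_{t_n}\to X'_{t_n}$ *converge uniformly* to $\phi:X_t\to X'_t$ if $\phi_n(x_n)\to\phi(x)$ whenever $x_n\to x$. Equivalently, their graphs converge for the Hausdorff metric.

The first result is the existence of the space of isomorphisms. It is an open part of the relative Douady space of $\mathcal X\times_U\mathcal X'$ ([Do], [Po]). For its reduction and its topology, see [Na].

**Proposition D.** *For any two families $\mathcal X,\mathcal X'$ over $U$, the set*
$$I=\{(t,\phi)\mid t\in U,\ \phi:X_t\to X'_t\text{ a biholomorphism}\}$$
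*is a complex space, possibly non-reduced, and the projection $p:I\to U$ is holomorphic. For every morphism of complex spaces $a:T\to U$, the lifts of $a$ to $I$ correspond naturally to the isomorphisms $a^*\mathcal X\to a^*\mathcal X'$ over $T$. The topology of $I$ is that of uniform convergence. In particular, it has a countable basis.*

A non-empty fiber $p^{-1}(t)$ is a copy of the complex Lie group $\operatorname{Aut}(X_t)$, whose Lie algebra is $H^0(X_t,\Theta_t)$. This fiber is reduced: taking for $T$ a double point shows that its Zariski tangent spaces have dimension $h^0(t)$.

The second result is Grauert's semicontinuity and base change theorem [Gr].

**Proposition G.** *The sets $\{h^0\ge k\}$ are analytic. If $h^0\equiv h$, then locally over $U$ there are holomorphic vector fields $\xi_1,\dots,\xi_h$ on $\mathcal X$, tangent to the fibers, which induce a basis of each $H^0(X_t,\Theta_t)$.*

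The third is Kuranishi's existence theorem [Ku1]. Let $M$ be a compact hermitian manifold. Write $A^q$ for the smooth $(0,q)$-forms with values in $T^{1,0}M$, $\delta$ for the adjoint of $\bar\partial$, and $H^1\subset A^1$ for the harmonic forms.

**Proposition K.** *There are a neighborhood $W$ of $0$ in $H^1$, a reduced analytic subset $K\subset W$ containing $0$, and forms $\omega(z)\in A^1$, smooth on $M\times W$ and holomorphic in $z\in W$, with the following properties.*

*(i) $\omega(0)=0$, $\delta\omega(z)=0$, and the harmonic part of $\omega(z)$ is $z$.*

*(ii) The forms $\omega(z)$, $z\in K$, are integrable and make $M\times K$ into a family $\mathcal K\to K$, with fibers $K_z$.*

*(iii) This family is complete at every point: if a family $\mathcal X'$ has a fiber $X'_t\simeq K_z$, then near $t$ it is isomorphic to $g^*\mathcal K$ for some holomorphic map $g$ with $g(t)=z$.*

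## II. Preliminary remarks on the space of isomorphisms

Fix two families $\mathcal X,\mathcal X'$ over $U$, not necessarily pointwise isomorphic. The first lemma is a countability argument of the kind familiar for Douady spaces. The use of countability in this problem goes back to [F-G].

**Lemma 1.** *The set $\{t\in U\mid X_t\simeq X'_t\}$ is a countable union of connected submanifolds of $\mathbb C^N$, over each of which $\mathcal X$ and $\mathcal X'$ are isomorphic.*

*Proof.* By Proposition D, it suffices to apply the following claim to the reduction of $I$. If $Y$ is a reduced complex space with countable basis and $p:Y\to\mathbb C^N$ is holomorphic, then $p(Y)$ is a countable union of connected submanifolds over which $p$ has holomorphic sections.

Covering $Y$ by countably many charts, we may assume that $d=\dim Y$ is finite, and argue by induction on $d$. The singular locus has dimension less than $d$. So does the locus, in each component of the smooth part, where the rank of $p$ is not maximal. These loci are empty if $d=0$, and otherwise the induction hypothesis applies to them.

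By the constant rank theorem, the rest of $Y$ is covered by countably many polydisks on which $p$ is, in suitable coordinates, a linear projection onto a submanifold. Such a projection has a section. $\square$

The second lemma is a variant of the last step of the argument in [Me1, V.2], which itself draws on [We].

**Lemma 2.** *Assume $h^0\equiv h$, and let $x_0\in p^{-1}(0)$. There are a neighborhood $\Omega$ of $x_0$ in $I$ and an analytic subset $Z$ of a neighborhood of $0$ in $U$ such that $p(\Omega)\subset Z$ and $\mathcal X_{|Z}\simeq\mathcal X'_{|Z}$.*

*Proof.* Shrink $U$ and take the vector fields of Proposition G. For $x=(t,\phi)\in I$ and $w\in\mathbb C^h$, set
$$x\cdot w=\bigl(t,\ \phi\circ\exp(w_1\xi_1+\dots+w_h\xi_h)_{|X_t}\bigr).$$
This is holomorphic in $(x,w)$, and $w\mapsto x_0\cdot w$ is a local parametrization of the manifold $p^{-1}(0)$. Extend its inverse to a holomorphic germ $\lambda:(I,x_0)\to(\mathbb C^h,0)$, and let $Q$ be the subspace $\lambda^{-1}(0)$.

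The fiber of $p_{|Q}$ over $0$ is the reduced point $x_0$. In other words, the components of $p$ generate the maximal ideal of $\mathcal O_{Q,x_0}$. After shrinking $Q$, the map $p$ therefore embeds it as a closed subspace of a neighborhood of $0$ in $U$. Let $Z$ be the underlying analytic set. The inverse of $p_{|Q}$ gives a section over $Z$, that is, an isomorphism $\mathcal X_{|Z}\simeq\mathcal X'_{|Z}$.

Since $\lambda(x_0\cdot w)=w$, the implicit function theorem gives, for every $x$ near $x_0$, a small $w$ with $x\cdot w\in Q$. Hence $p(x)=p(x\cdot w)\in Z$. $\square$

## III. Maps into the Kuranishi space

Keep the notations of Proposition K and put $h=\dim H^0(M,\Theta)$. The next lemma is an infinitesimal form of the universality results of Kuranishi [Ku2] and Wavrik [Wa]; compare [Me1, Corollaries 1 and 2]. We prove it directly.

**Lemma 3.** *After shrinking $K$ around $0$, the following holds. Let $c:\mathbb D\to K$ be holomorphic, with $z=c(0)$ and $\dim H^0(K_z,\Theta)=h$. If the Kodaira–Spencer class of $c^*\mathcal K$ vanishes at $0$, then $c'(0)=0$.*

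*Proof.* In local coordinates on $M$, write $\omega=\sum\omega_j\,d\bar x_j$ and $L_j=\partial/\partial\bar x_j-\omega_j$. Using $\omega=\omega(z)$, define
$$D_z:A^0\to A^1,\qquad D_z\xi=\sum_j[L_j,\xi]\,d\bar x_j .$$
As an operator from the Sobolev space $W^{2,2}$ to $L^2$, $\delta D_z$ is norm-continuous in $z$. For $z=0$ it is the Laplacian $\delta\bar\partial$, which is bounded below on a closed subspace of codimension $h$. Shrink $K$ so that every $\delta D_z$ is injective on this subspace. Then
$$\dim\ker\delta D_z\le h.\tag{1}$$

Let $s$ be the coordinate of $\mathbb D$, and let $\dot\omega$ be the derivative of $\omega(c(s))$ at $s=0$. The antiholomorphic tangent bundle of $c^*\mathcal K$ is spanned by $\partial/\partial\bar s$ and the $L_j$. The quotient of the complexified tangent bundle by it is the holomorphic tangent bundle, and is represented by the vectors $a\,\partial/\partial s+\xi$ with $\xi\in T^{1,0}M$. Taking brackets with the $L_j$, we see that for $a\in\mathbb C$ and $\xi\in A^0$, such a field is holomorphic along the central fiber exactly when
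$$a\,\dot\omega+D_z\xi=0.\tag{2}$$

The case $a=0$ gives $\dim\ker D_z=h$. By (1), it follows that $\ker\delta D_z=\ker D_z$.

Vanishing of the Kodaira–Spencer class means that (2) has a solution $\xi$ with $a=1$. Since $\delta\dot\omega=0$, we get $\delta D_z\xi=0$. Hence $D_z\xi=0$, and so $\dot\omega=0$. But $c'(0)$ is the harmonic part of $\dot\omega$. $\square$

From now on, $K$ is shrunk as in Lemma 3.

**Proposition 1.** *Let $\mathcal X$ be a family over a ball $B\subset\mathbb C^m$, with $h^0\equiv h$. There are only countably many holomorphic maps $g:B\to K$ such that $g^*\mathcal K$ is pointwise isomorphic to $\mathcal X$.*

*Proof.* Apply Lemma 1 to the pull-backs of $\mathcal X$ and $\mathcal K$ to $B\times K$. The set
$$R=\{(t,z)\in B\times K\mid X_t\simeq K_z\}$$
is a countable union of submanifolds $S_j$, over which the two pull-backs are isomorphic.

Each projection $S_j\to B$ is an immersion. Indeed, let $(b,c):\mathbb D\to S_j$ be holomorphic with $b'(0)=0$. Then $c^*\mathcal K\simeq b^*\mathcal X$ has zero Kodaira–Spencer class at $0$, so $c'(0)=0$ by Lemma 3. After subdividing the $S_j$, we may thus write $R$ as a countable union of graphs of holomorphic maps $g_j:V_j\to K$, where the $V_j$ are submanifolds of $B$.

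Let $g$ be as in the statement. Its graph lies in $R$, so $B$ is covered by the locally closed sets $\{t\in V_j\mid g(t)=g_j(t)\}$. By Baire's theorem, one of them contains a ball $B'$ with rational center and radius. By the identity theorem, the pair $(j,B')$ determines $g$. There are countably many such pairs. $\square$

## IV. The isomorphism problem

### 1. Counterexamples

The first example transposes to a node the gluing used for differentiable families in [Me1, Theorem 5]. The second uses the classical fact that exchanging the order of two blow-ups produces an Atiyah flop [At]. The idea of using flops against (M) is due to Kirschner and Schwald; it is mentioned without details, for K3 surfaces, at the end of [Ki].

*Proof of Theorem 1 (i).* Let $\mathbb H$ be the upper half-plane and
$$U=\{(\tau,\sigma)\in\mathbb H^2\mid(\sigma-\tau)(\sigma\tau+1)=0\}.$$
This reduced curve has a node at $(i,i)$. Consider the families with fibers $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ and $\mathbb C/(\mathbb Z+\sigma\mathbb Z)$. They have $h^0\equiv1$. They are isomorphic over the branch $\sigma=\tau$ by the identity, and over the branch $\sigma=-1/\tau$ by $z\mapsto z/\tau$.

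An isomorphism over a connected neighborhood of the node would act on the first homology of the fibers by a single integer matrix. A single Möbius transformation would then express $\sigma$ in terms of $\tau$ on both branches. It would equal both $\tau$ and $-1/\tau$ near $i$, which is absurd. $\square$

*Proof of Theorem 1 (ii).* Let $S=C\times C$, where $C$ is a compact curve of genus $2$. This surface has no rational curves and no non-zero holomorphic vector fields. In particular, $\operatorname{Aut}(S)$ is discrete. Choose coordinates $(x,y)\in\mathbb D^2$ centered at a point $o\in S$, put $\gamma(t)=(t,0)$, and consider the two sections
$$P=\{(o,t)\},\qquad \Gamma=\{(\gamma(t),t)\}$$
of $S\times\mathbb D\to\mathbb D$. Define $\mathcal X$ by blowing up $P$ and then the strict transform of $\Gamma$. Define $\mathcal X'$ by blowing up $\Gamma$ and then the strict transform of $P$. Each center is a section, so these are families of projective surfaces.

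For $t\ne0$, both fibers are $S$ blown up at $o$ and $\gamma(t)$. For $t=0$, both are $S$ blown up at $o$ and then at the point $[\gamma'(0)]=[-\gamma'(0)]$ of the exceptional curve. The families are thus pointwise isomorphic. A vector field on a fiber descends to $S$ by Hartogs' theorem, so $h^0\equiv0$.

Let $E\subset\mathcal X$ and $E'\subset\mathcal X'$ be the closures of the unions, for $t\neq0$, of the exceptional curves over $o$. Then $E'$ is the exceptional divisor of the last blow-up. It is a $\mathbb P^1$-bundle over $\mathbb D$, so $E'\cap X'_0$ is irreducible.

On the other hand, in the chart $y=xu$ of the blow-up of $P$, the exceptional divisor is $\{x=0\}$ and the strict transform of $\Gamma$ is $\{x=t,\ u=0\}$. They meet transversally at one point. Thus $E$ is $\mathbb P^1\times\mathbb D$ blown up at a point of its central fiber, and $E\cap X_0$ is reducible.

Suppose that $\Phi$ is a local equivalence over a small disk, covering $\psi$ with $\psi(0)=0$. The positive-dimensional fibers of the blow-downs to $S\times\mathbb D$ are connected unions of rational curves, and every rational curve is contracted. So $\Phi$ descends to a homeomorphism
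$$(q,t)\longmapsto(g_t(q),\psi(t)).$$
Each $g_t$ is holomorphic outside a finite set, hence is an automorphism of $S$. By continuity and discreteness, $g_t=g$ is independent of $t$.

For all small $t\ne0$ we have $g(o)\in\{o,\gamma(\psi(t))\}$. Since $\gamma\circ\psi$ is injective, $g(o)=o$. Therefore $\Phi$ maps $E$ onto $E'$ near the central fiber. It then maps the reducible curve $E\cap X_0$ onto the irreducible curve $E'\cap X'_0$, a contradiction. $\square$

*Remark.* These examples locate two gaps in [Me1, V.2]. Over a disk, that argument builds an isomorphism near an auxiliary point and continues it along a path to $0$. In example (ii), the isomorphism over $\mathbb D\setminus\{0\}$ does not extend. The argument then passes from disks to arbitrary reduced bases. In example (i), the families are isomorphic along every disk, but not near the node.

### 2. A criterion at a given point

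Before proving Theorem 2, we note a case where it gives the conclusion of (M). It contains Wehler's theorem on negatively curved manifolds.

**Corollary 1.** *If $(U,0)$ is irreducible and $X_0$ is Kobayashi hyperbolic, then $\mathcal X$ has the local isomorphism property at $0$.*

*Proof of Corollary 1.* Let $\mathcal X'$ be pointwise isomorphic to $\mathcal X$, and fix hermitian metrics on the relative tangent bundles. For $t$ near $0$, the derivatives at the origin of all holomorphic disks $\mathbb D\to X_t$ and $\mathbb D\to X'_t$ are uniformly bounded. Otherwise Brody's reparametrization lemma [Br] would yield a non-constant entire curve in $X_0\simeq X'_0$.

These fibers therefore contain no non-constant entire curves, so $h^0\equiv0$ near $0$. Applying the bound to images of coordinate disks shows that all biholomorphisms $X_t\to X'_t$ and their inverses have uniformly bounded derivatives. Ascoli's theorem now gives condition (iii) of Theorem 2. $\square$

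*Proof of Theorem 2.* The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear.

Assume (ii), and apply Lemma 2 at $(0,\phi_0)$. For $t$ near $0$ we have $(t,\phi_t)\in\Omega$, hence $t\in Z$. So $Z$ contains a neighborhood of $0$ in the reduced space $U$, which gives (i).

Now assume that $(U,0)$ is irreducible and that (i) fails. Cover $p^{-1}(0)$ by countably many open sets $\Omega_1,\Omega_2,\dots$ given by Lemma 2, with associated analytic sets $Z_1,Z_2,\dots$ No $Z_k$ contains a neighborhood of $0$. By irreducibility, no finite union of them does. We can therefore choose
$$t_n\notin Z_1\cup\dots\cup Z_n,\qquad t_n\to0 .$$
Whatever the biholomorphisms $\phi_n:X_{t_n}\to X'_{t_n}$, the point $(t_n,\phi_n)$ lies outside $\Omega_k$ for $n\ge k$. No subsequence can converge to a point of $p^{-1}(0)$, so (iii) fails. $\square$

*Remark.* The families of Theorem 1 (i) satisfy (iii), so irreducibility cannot be dropped. Over a disk, the implication (iii) $\Rightarrow$ (i) already appears in a remark of [Me1, V.2].

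### 3. Very general points

*Proof of Theorem 3.* The singular locus of $U$ is thin, and a countable union of thin sets is thin. We may therefore assume that $U$ is a connected manifold.

(i) By Lemma 1, $U$ is a countable union of connected submanifolds over which the two families are isomorphic. The families are locally isomorphic at every point of those submanifolds which are open. The others have positive codimension. The set of points where local isomorphism fails is thus thin, and it is closed by definition.

(ii) By Proposition G, $h^0$ is constant outside a nowhere dense analytic subset, which we remove. Let $M$ be the fiber at a remaining point, and $\mathcal K\to K$ its Kuranishi family, shrunk as in Lemma 3. By completeness, all nearby fibers of $\mathcal X$ occur among the fibers of $\mathcal K$. Countably many such neighborhoods cover the base. So we may assume that $U$ is open in $\mathbb C^m$, that $h^0\equiv\dim H^0(M,\Theta)$, and that every $X_t$ is biholomorphic to a fiber of $\mathcal K$.

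Consider the pairs $(B,g)$, where $B\subset U$ is a ball with rational center and radius, and $g:B\to K$ is a holomorphic map with $g^*\mathcal K$ pointwise isomorphic to $\mathcal X_{|B}$. By Proposition 1, there are countably many such pairs. For each of them, part (i) gives a thin set $\Sigma_{B,g}\subset B$ outside which $g^*\mathcal K$ and $\mathcal X_{|B}$ are locally isomorphic. The union
$$\Sigma=\bigcup_{(B,g)}\Sigma_{B,g}$$
is thin.

Let $t_0\notin\Sigma$, and let $\mathcal X'$ be pointwise isomorphic to $\mathcal X$ near $t_0$. By Proposition K (iii), we have $\mathcal X'_{|B}\simeq g^*\mathcal K$ for some rational ball $B\ni t_0$ and some holomorphic $g:B\to K$. Then $(B,g)$ is one of our pairs, and $t_0\notin\Sigma_{B,g}$. Hence $\mathcal X'$ and $\mathcal X$ are locally isomorphic at $t_0$. $\square$

*Remark.* By (ii), a trivial family $M\times\mathbb C^m$ has the local isomorphism property at some point, hence by translation at every point. This recovers the Fischer–Grauert theorem.

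*Remark.* The thin set in (ii) cannot in general be taken closed. Kirschner's argument applies at each point of the Kuranishi space of a K3 surface whose fiber contains a smooth rational curve. These points are dense, by the density of Kummer surfaces [BHPV, Chapter VIII].
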